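\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\hull}[1]{\langle #1\rangle}
\DeclareMathOperator{\coreg}{coreg}
\DeclareMathOperator{\rcoreg}{rcoreg}
\DeclareMathOperator{\rc}{rc}
\DeclareMathOperator{\lct}{lct}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
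\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Lct polytopes and coregularity]{Log canonical threshold polytopes and coregularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that log canonical threshold polytopes of bounded coregularity are well-quasi-ordered: every sequence of them has a non-increasing subsequence. It is enough to bound the rationally connected part of the coregularity at the nonzero vertices.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

To use a numerical invariant of singularities in birational geometry, one needs to know how its values are distributed. For the log canonical threshold, the basic result of this kind is the ascending chain condition (ACC). For real numbers, the ACC has two equivalent forms: no sequence is strictly increasing, and every sequence has a non-increasing subsequence. In a partially ordered set the second form is much stronger, because it also forbids infinite antichains. In this article, we prove the stronger form for the log canonical threshold of several divisors, with no bound on the dimension.

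We first review earlier work. Shokurov conjectured the ACC for log canonical thresholds in a fixed dimension, when the coefficients satisfy the descending chain condition (DCC)~\cite{Sho92}. It was proved by de Fernex, Ein, and Musta\c{t}\u{a} on smooth varieties~\cite{dFEM10}, by Hacon, McKernan, and Xu in general~\cite{HMX14}, and by Birkar and Zhang for generalized pairs~\cite{BZ16}. In~\cite[Theorem 1]{FMP22}, Figueroa, Moraga, and Peng replaced the bound on the dimension with a bound on the coregularity. Their theorem is an ingredient in the theory of complements of bounded coregularity~\cite{FFMP22}.

Let $(X,B)$ be a log canonical pair and let $\Gamma_1,\dots,\Gamma_s$ be nonzero effective $\rr$-Cartier divisors. Their {\em log canonical threshold polytope} is
\[
P(X,B;\Gamma_1,\dots,\Gamma_s):=\Big\{t\in\rr^s_{\geq 0}\ \Big|\ \Big(X,B+\sum_i t_i\Gamma_i\Big)\text{ is log canonical}\Big\}.
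\]
For $s=1$, this is the interval $[0,\lct(X,B;\Gamma_1)]$. Libgober and Musta\c{t}\u{a} introduced these polytopes in~\cite{LM11}. For ideals on smooth germs of a fixed dimension, they proved the ACC under inclusion and described the Hausdorff limits. Han, Li, and Qi proved the ACC for log canonical pairs of a fixed dimension~\cite{HLQ21}. Whether the ACC holds for polytopes of bounded coregularity is asked in~\cite[Question 5.5]{FMP22}.

Our main theorem uses a refinement of the coregularity. Let $(X',B')$ be the log pull-back of $(X,B)$ to a log resolution. Its {\em strata} are $X'$ and the irreducible components of the intersections of divisors of coefficient one in $B'$. The {\em coregularity} $\coreg(X,B)$ is the largest dimension of a minimal stratum. Given a morphism $X\to Z$ and a stratum $V$, let $\rc(V/Z)$ be the dimension of the fibers of the maximal rationally connected fibration of $V$ over $Z$. We define the {\em rc-coregularity} by
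\[
\rcoreg_Z(X,B):=\max\{\rc(V/Z)\mid V\text{ is a minimal stratum}\}\leq\coreg(X,B).
\]
In local questions we take $Z=X$. When $Z$ is a point, we omit it.

Let $\cP_{c,s}(I,J)$ be the set of polytopes $P=P(X,B;\Gamma_1,\dots,\Gamma_s)$, with $X$ of any dimension, such that the coefficients of $B$ lie in $I$, those of the $\Gamma_i$ lie in $J$, and
\[
\rcoreg_X\Big(X,B+\sum_i w_i\Gamma_i\Big)\leq c\quad\text{for every nonzero vertex $w$ of $P$.}
\]

\begin{introthm}\label{introthm:wqo}
Let $c$ and $s$ be positive integers, and let $I,J\subset\rr_{\geq 0}$ satisfy the DCC. Then every infinite sequence in $\cP_{c,s}(I,J)$ has an infinite subsequence
\[
P_1\supseteq P_2\supseteq P_3\supseteq\cdots.
\]
In particular, $\cP_{c,s}(I,J)$ satisfies the ACC, each of its subsets has finitely many maximal elements, and the volumes of its members satisfy the ACC.
\end{introthm}

For $s=1$, this strengthens~\cite[Theorem 1]{FMP22}, since the rc-coregularity can stay bounded while the coregularity tends to infinity (Example~\ref{ex:rc}). For general $s$, it answers~\cite[Question 5.5]{FMP22} affirmatively, with a weaker hypothesis and a stronger conclusion. The rc-coregularity may be unbounded in the interior of the facets (Example~\ref{ex:facets}). On the other hand, the theorem fails if a single nonzero vertex is exempted from the bound (Example~\ref{ex:vertex}).

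The set $\cP_{c,s}(I,J)$ contains all the polytopes with these coefficients on varieties of dimension at most $c+1$. To our knowledge, the existence of non-increasing subsequences is new even for smooth varieties of a fixed dimension. It is not a formal consequence of the chain conditions in~\cite{LM11,HLQ21} (Example~\ref{ex:antichain}).

The projective counterpart of Theorem~\ref{introthm:wqo} is a global ACC in several parameters. The parameters are not required to lie in a DCC set.

\begin{introthm}\label{introthm:global}
Let $c$ and $s$ be positive integers, and let $I\subset\rr_{\geq0}$ satisfy the DCC. For $m\geq1$, let $(X_m,\Delta_m)$ be a projective log canonical pair such that:
\begin{enumerate}
\item $K_{X_m}+\Delta_m\equiv0$ and $\rcoreg(X_m,\Delta_m)\leq c$;
\item $\Delta_m=B_m+\sum_{i=1}^s w_{m,i}\Gamma_{m,i}$ for some $w_m\in\rr^s_{\geq0}$; and
\item $B_m$ and the $\Gamma_{m,i}$ have coefficients in $I$, and the $\Gamma_{m,i}$ are $\rr$-Cartier.
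\end{enumerate}
Then, after passing to a subsequence, the divisor $K_{X_{m'}}+B_{m'}+\sum_i w_{m,i}\Gamma_{m',i}$ is pseudo-effective for all $m<m'$. In particular, only finitely many coefficients occur in projective log canonical pairs that satisfy {\rm(1)} and have coefficients in $I$.
\end{introthm}

With the coregularity in place of the rc-coregularity, the last assertion is~\cite[Theorem 2]{FMP22}.

Next, we describe limits. For ideals on smooth germs of a fixed dimension, the following statement is due to Libgober and Musta\c{t}\u{a}~\cite{LM11}. We do not assume any bound on the number of vertices of the $P_m$.

\begin{introthm}\label{introthm:limits}
In the setting of Theorem~\ref{introthm:wqo}, suppose that $P_m\in\cP_{c,s}(I,J)$ converges to a compact set $Q$ in the Hausdorff metric. Then $Q$ is a polytope, and $Q=\bigcap_{m\geq m_0}P_m$ for some $m_0$.
\end{introthm}

Finally,~\cite[Question 5.6]{FMP22} asks whether pseudo-effective thresholds of bounded coregularity satisfy the ACC. The answer is negative, already in coregularity zero (Example~\ref{ex:pseff}). It becomes positive if the coregularity is measured on a minimal model.

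\begin{introthm}\label{introthm:pseff}
Let $c$ be a positive integer, and let $I,J\subset\rr_{\geq0}$ satisfy the DCC. Consider the numbers $p>0$ for which there is a projective log canonical pair $(X,B+p\Gamma)$ such that:
\begin{enumerate}
\item $B$ has coefficients in $I$, and $\Gamma$ is $\rr$-Cartier with coefficients in $J$;
\item $K_X+B+t\Gamma$ is nef for $t=p$ and is not pseudo-effective for $0\leq t<p$; and
\item $\rcoreg(X,B+p\Gamma)\leq c$.
\end{enumerate}
These numbers satisfy the ACC.
\end{introthm}

In the body of the article, the results behind Theorems~\ref{introthm:wqo}--\ref{introthm:limits} are proved for generalized pairs. This setting includes the polytopes of ideals.

\subsection*{On the techniques of the article}
The only finiteness results from birational geometry that we use are the local and global ACC in a fixed dimension~\cite{HMX14,BZ16}. Lowering the dimension by adjunction and Mori fiber spaces is the strategy of~\cite{HMX14} and of~\cite[Lemma 3.2]{FMP22}. The latter follows one coefficient at a time, whereas we need to follow all the parameters at once. Divisors whose coefficients are linear functions appear in~\cite{Nak16,HLQ21}. Mori fiber spaces and the ACC are applied to pseudo-effective thresholds in~\cite{DC16,BZ16}, and pseudo-effective polytopes are studied in~\cite{HL20}. Our new ingredient is a well-quasi-order on the parameter space $\rr^s_{\geq0}$ itself. The convexity argument behind it is in the spirit of Lawrence's work on closed subgroups of tori~\cite{Law91}.

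\subsection*{Sketch of the proof}
Consider a projective log smooth pair of dimension at most $c$ whose coefficients are affine functions of $t\in\rr^s_{\geq0}$. Let $\Psi$ be the convex set of parameters at which its log canonical divisor is pseudo-effective. We write $t\preceq w$ if every such $\Psi$ that contains $w$ also contains $t$.

First, we show that $\preceq$ is a well-quasi-order. Every point $v$ has a neighborhood, independent of $\Psi$, in which one cannot leave $\Psi$ by moving radially away from $v$. Indeed, leaving $\Psi$ produces a Mori fiber space whose general fiber contradicts the ACC in dimension at most $c$. This radial property and convexity give the well-quasi-ordering.

Second, we show that $\preceq$ controls pairs of every dimension. Suppose that a pair is log canonical at $w$ with rc-coregularity at most $c$. Then its log canonical places have nonpositive log discrepancy at every $t\preceq w$. This is proved by induction on the dimension, together with a global statement.

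Lastly, we regard a facet as a finite set of vertices and a polytope as a finite set of facets. Two applications of Higman's lemma give a subsequence in which each facet of an earlier polytope, other than those through the origin, lies on or beyond a facet hyperplane of every later polytope. This subsequence is non-increasing.

\section{Preliminaries}

The base field is algebraically closed of characteristic zero, and varieties are quasi-projective. In this section, we collect standard facts on generalized pairs, and we introduce the rc-coregularity and linear pairs.

\subsection{Generalized pairs and singularities}
A {\em generalized pair} $(X,B+M)$ {\em over} $Z$ consists of a projective morphism $X\to Z$ with $X$ normal, an effective $\rr$-divisor $B$, and a finite sum of b-divisors $M=\sum_k\mu_kM_k$ with $\mu_k\geq0$. Each $M_k$ descends, on some projective birational model of $X$, to a Cartier divisor that is nef over $Z$. We require $K_X+B+M_X$ to be $\rr$-Cartier, where $M_X$ is the trace of $M$. The $\mu_k$ and the coefficients of $B$ are the {\em coefficients} of the generalized pair.

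Log resolutions are always chosen so that the $M_k$ descend. We write $a_E$ for generalized log discrepancies, and we omit the word ``generalized'' from lc, klt, and dlt. An lc generalized pair is {\em dlt} if, near the generic point of each lc center, $(X,B)$ is log smooth and $M$ descends. A divisor is {\em pseudo-effective over} $Z$ if it is pseudo-effective on the generic fiber of $X$ over its image.

We use the following standard facts; see~\cite[\S4]{BZ16} and~\cite[\S2.13]{Bir19} for the first three.
\begin{enumerate}
\item[(F1)] An lc generalized pair has a {\em dlt modification}: a projective crepant birational morphism from a $\qq$-factorial dlt generalized pair, which extracts only lc places. We may require a given lc place to be a divisor on it.
\item[(F2)] Let $(Y,B+M)$ be $\qq$-factorial and dlt. Then $Y$ is klt, and $(Y,S)$ is plt for each component $S$ of $\lfloor B\rfloor$. If $K_Y+B+M_Y$ is not pseudo-effective over $Z$, then a minimal model program (MMP) for it over $Z$ ends with a Mori fiber space~\cite[Lemma 4.4]{BZ16}. The steps preserve $\qq$-factoriality and the dlt property, and they do not decrease log discrepancies.
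\item[(F3)] Let $Y$ be $\qq$-factorial and $(Y,S)$ plt, with $S$ prime. Adjunction of $(Y,S+\sum b_jB_j+\sum\mu_kM_k)$ to $S$ gives a generalized pair with moduli part $\sum\mu_kM_k|_S$. The coefficient of its boundary at a prime divisor of $S$ is
\[
\frac{e-1+\sum_j\alpha_jb_j+\sum_k\beta_k\mu_k}{e},
\]
where the integers $e\geq1$ and $\alpha_j,\beta_k\geq0$ do not depend on the $b_j$ and $\mu_k$~\cite[proof of Proposition 4.9]{BZ16}.
\item[(F4)] Let $\pi\colon Y\to X$ be a projective birational morphism of normal varieties, and let $A$ be a nonzero effective exceptional $\rr$-Cartier divisor. Then some component of $A$ is covered by a family of $\pi$-contracted curves $C$ with $A\cdot C<0$. This form of the negativity lemma follows by cutting down to a surface; see~\cite[Lemma 3.6.2]{BCHM10}.
\end{enumerate}

\subsection{Coregularity and rc-coregularity}
For a variety $V$ over $Z$, let $\rc(V/Z)$ be the largest value of $\dim V-\dim T$, where $V\dashrightarrow T$ is a dominant rational map over $Z$ whose general fiber is birational to a rationally connected projective variety. It is a birational invariant of $V$ over $Z$.

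\begin{definition}
Let $(X,B+M)$ be an lc generalized pair over $Z$, and let $(X',B'+M)$ be its log pull-back to a log resolution. The {\em strata} are $X'$ and the irreducible components of the intersections of components of $B'^{=1}$. We define $\rcoreg_Z(X,B+M)$ as the maximum of $\rc(V/Z)$ over the strata $V$ that are minimal under inclusion.
\end{definition}

If $X\to Z$ factors through $T$, then $\rcoreg_T\leq\rcoreg_Z$. The following standard lemma shows that the definition is intrinsic.

\begin{lemma}\label{lem:invariance}
The set of birational classes over $Z$ of the minimal strata does not depend on the log resolution. In particular, generalized pairs that are crepant birational over $Z$ have the same rc-coregularity over $Z$.
\end{lemma}

\begin{proof}
Call a blow-up {\em admissible} if its center $C$ is smooth, irreducible, and has simple normal crossings with the support of the boundary. If $C$ is not a stratum, then it contains no stratum and the exceptional divisor has coefficient less than one. The new strata are then the strict transforms of the old ones. If $C$ is a stratum, then a minimal stratum $V$ is either disjoint from $C$ or contained in $C$. In the second case, it is replaced by the coordinate sections of the exceptional projective bundle over $V$. Thus admissible blow-ups preserve the set of birational classes of minimal strata, and each minimal stratum is the birational image of a stratum upstairs.

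Let $X_1$ and $X_2$ be log resolutions. By elimination of indeterminacies, there is a sequence of admissible blow-ups $X_3\to X_1$ such that $X_3$ dominates $X_2$, and another one $X_4\to X_2$ such that $X_4$ dominates $X_3$. Let $V_2\subseteq X_2$ be a minimal stratum, and let $V_4\subseteq X_4$ be a stratum mapping birationally onto it. Proper strata are the same as lc centers, so images of strata are strata. Hence the image $V_3\subseteq X_3$ of $V_4$ is a stratum birational to $V_2$. Any stratum contained in $V_3$ dominates $V_2$, so $V_3$ is minimal. Therefore $V_2$ is birational to a minimal stratum of $X_1$. We conclude by symmetry.
\end{proof}

\subsection{Linear pairs}
We now let the coefficients depend on parameters.

\begin{notation}\label{not:main}
We fix positive integers $c$ and $s$, and a DCC set $\Lambda\subset\rr_{\geq0}$ that contains $0$ and $1$ and is closed under addition. Every DCC subset of $\rr_{\geq0}$ is contained in such a set. We put $\Omega:=\rr^s_{\geq0}$, with the supremum norm and the coordinatewise order. We consider two sets of affine functions on $\Omega$:
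\[
\cA:=\Big\{a_0+\sum_{i=1}^sa_it_i\ \Big|\ a_0,\dots,a_s\in\Lambda\Big\}
\subseteq
\cD:=\Big\{\frac{r-1+f}{r}\ \Big|\ r\in\zz_{>0},\ f\in\cA\Big\}.
\]
For each $v\in\Omega$, the set
\[
\Lambda_v:=\{f(v)\mid f\in\cA\}\cup\{g(v)\mid g\in\cD,\ g(v)\leq1\}
\]
satisfies the DCC. Indeed, the first set is a finite sum of DCC sets. In the second one, $1-g(v)=(1-f(v))/r$ lies in a product of two ACC sets of nonnegative numbers.
\end{notation}

\begin{definition}
A {\em linear pair} $\cX$ over $Z$ is a family of generalized pairs $\cX(t)=(X,B(t)+M(t))$ over $Z$, for $t\in\Omega$, of the form
\[
B(t)=\sum_jg_j(t)B_j,\qquad M(t)=\sum_kf_k(t)M_k.
\]
Here the $B_j$ are distinct prime divisors, $g_j\in\cD$, and $f_k\in\cA$. Terms whose coefficient is identically zero are discarded. We write
\[
K_\cX(t):=K_X+B(t)+M(t)_X,\qquad a_E(\cX;t):=a_E(X,B(t)+M(t)),
\]
and $P(\cX):=\{t\in\Omega\mid\cX(t)\text{ is lc}\}$.
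\end{definition}

The function $a_E(\cX;t)$ is affine in $t$. By the negativity lemma, it is non-increasing in each $t_i$. A single log resolution works for all $t$, so $P(\cX)$ is a polyhedron cut out in $\Omega$ by finitely many inequalities $a_E(\cX;t)\geq0$.

\begin{remark}\label{rem:linear}
If $I\cup J\subseteq\Lambda$, then the pairs $(X,B+\sum t_i\Gamma_i)$ of the introduction form a linear pair over $X$. A factor $\mathfrak{a}^{t_i}$, with $\mathfrak a$ a nonzero ideal, is also allowed. If $\mathfrak a\mathcal{O}_{X'}=\mathcal{O}_{X'}(-G)$ on a resolution $\pi\colon X'\to X$, we add $t_i\pi_*G$ to the boundary and $t_i(-G)$ to the moduli part.
\end{remark}

\begin{definition}
Let $w\in\Omega$. A linear pair is {\em adapted to} $w$ if its coefficients involve only the variables $t_i$ with $w_i>0$. Then all $g_j$ and $f_k$ are positive near $w$. A linear pair $\cY$ is {\em $w$-dlt} if it is adapted to $w$, the variety $Y$ is $\qq$-factorial, $\cY(w)$ is dlt, and every $g_j$ with $g_j(w)=1$ is constant.
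\end{definition}

Suppose that $\cX$ is adapted to $w$ and $\cX(w)$ is lc. Let $\pi\colon Y\to X$ be a dlt modification of $\cX(w)$, and let $S_1,\dots,S_l$ be the lc places that are divisors on $Y$. Give each $S_i$ the constant coefficient $1$, and keep the coefficient functions of the other boundary components and of the $M_k$. We obtain a $w$-dlt linear pair $\cY$, which we call a {\em $w$-dlt modification} of $\cX$. It satisfies
\begin{equation}\label{eq:modification}
K_\cY(t)=\pi^*K_\cX(t)+\sum_{i=1}^la_{S_i}(\cX;t)S_i.
\end{equation}

\begin{lemma}\label{lem:dlt}
Let $\cY$ be a $w$-dlt linear pair over $Z$.
\begin{enumerate}
\item If $t\in\Omega$ is close to $w$, then $\cY(t)$ is dlt and has the same lc places as $\cY(w)$.
\item Let $S$ be a component of $\lfloor B(w)\rfloor$. Adjunction defines a linear pair $\cS$ on $S$ with $K_\cS(t)\sim_\rr K_\cY(t)|_S$. The generalized pair $\cS(w)$ is lc, and $\rcoreg_Z\cS(w)\leq\rcoreg_Z\cY(w)$.
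\end{enumerate}
\end{lemma}

\begin{proof}
Consider the generic point of an lc center of $\cY(w)$. Since $\cY$ is $w$-dlt, every $B_j$ through this point has constant coefficient $1$. Since all $f_k(w)$ are positive, the negativity lemma shows that every $M_k$ descends near this point. Hence the lc places of $\cY(w)$ have log discrepancy zero for all $t$. On a fixed log resolution, the other boundary components have positive log discrepancy for $t$ close to $w$. This proves (1).

For (2), take a log resolution $Y'\to Y$. The strict transform $S'$ is a log resolution of $\cS(w)$, with boundary $(B'(w)-S')|_{S'}$. So $\cS(w)$ is lc, and its strata are the strata of $Y'$ contained in $S'$. This gives the inequality.

It remains to check that the coefficient $h(t)$ of a prime divisor $Q\subset S$ lies in $\cD$. If $h(w)=1$, then $Q$ is an lc center of $\cY(w)$, and $h$ is the constant $1$ by the first paragraph. Otherwise, (F3) gives
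\[
h=\frac{e-1+u}{e},\qquad u=\sum_j\alpha_jg_j+\sum_k\beta_kf_k,\qquad u(w)<1.
\]
A function in $\cD\setminus\cA$ is at least $1/2$ on $\Omega$. Thus at most one summand of $u$, counted with multiplicity, lies outside $\cA$. It follows that $u=(r-1+f)/r$ for some $r\geq1$ and $f\in\cA$. Then $h=(er-1+f)/(er)\in\cD$.
\end{proof}

\begin{lemma}\label{lem:mfs}
Let $\cY$ be a $\qq$-factorial linear pair over $Z$. Suppose that $\cY(q)$ is dlt and $K_\cY(q)$ is not pseudo-effective over $Z$. Let $Y\dashrightarrow Y'\to T$ be a $K_\cY(q)$-MMP over $Z$ ending with a Mori fiber space. Let $\cY'$ be the induced linear pair on $Y'$, and let $\cF$ be its restriction to a general fiber $F$. Then:
\begin{enumerate}
\item $F$ is a klt Fano variety, and $\cF(t)$ is lc whenever $\cY'(t)$ is lc;
\item $K_\cF(t)\equiv(1-\lambda(t))K_F$, where $\lambda$ is an affine function with nonnegative coefficients and $\lambda(q)<1$; and
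\item if $K_\cY(p)$ is pseudo-effective over $Z$, then $\lambda(p)\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The boundary components restrict to reduced divisors on $F$ without common components, so $\cF$ is a linear pair. The claims about singularities follow by restricting a log resolution. Since $\rho(Y'/T)=1$, a divisor that is pseudo-effective over $T$ is nef over $T$. This applies to the boundary components and to the traces of the $M_k$. As $-K_{\cY'}(q)$ is ample over $T$, so is $-K_{Y'}$, and we obtain (1) and (2). In (3), it applies to the push-forward $K_{\cY'}(p)$ of $K_\cY(p)$.
\end{proof}

\subsection{Chain conditions}
A reflexive and transitive relation $\preceq$ is a {\em well-quasi-order} if every infinite sequence has an infinite subsequence $x_1\preceq x_2\preceq\cdots$. For finite subsets, write $V\preceq V'$ if for each $x\in V$ there is $x'\in V'$ with $x\preceq x'$. By Higman's lemma~\cite{Hig52}, this is again a well-quasi-order.

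The next statement is~\cite[Theorems 1.5 and 1.6]{BZ16}. For usual pairs it is due to~\cite{HMX14}.

\begin{theorem}\label{thm:BZ}
Fix a dimension and a DCC set $\Lambda'\subset\rr_{\geq0}$.
\begin{enumerate}
\item The thresholds $\lct(X,B+M;\Gamma+N)$, where all the coefficients of $B,M,\Gamma,N$ lie in $\Lambda'$, satisfy the ACC.
\item Let $(X,B+M)$ be a projective lc generalized pair with coefficients in $\Lambda'$ and $K_X+B+M_X\equiv0$. If no $M_k$ is numerically trivial, then its coefficients lie in a finite set that depends only on the dimension and $\Lambda'$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:gap}
Let $\Lambda'\subset\rr_{\geq0}$ satisfy the DCC. There are $\delta\in(0,1)$ and $L>0$, depending only on $c$ and $\Lambda'$, with the following property. Let $F$ be a klt Fano variety with $1\leq\dim F\leq c$. Let $(F,\Theta+N)$ be a generalized pair over a point with coefficients in $\Lambda'$ and $\Theta+N_F\equiv-\lambda K_F$. Let $\sigma\geq0$ be such that $(F,\sigma\Theta+\sigma N)$ is lc and $\sigma\lambda\leq1$.
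\begin{enumerate}
\item If $\sigma\geq1-\delta$, then $\lambda\leq1$.
\item If $\lambda>0$, then $\sigma<L$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\lambda>0$. Numerically trivial summands of $N$ are torsion, as $F$ is rationally connected~\cite{Zha06}, and we discard them. Put $\tau:=\min\{\lct(F,0;\Theta+N),1/\lambda\}\geq\sigma$.

We claim that these numbers $\tau$ satisfy the ACC. Suppose that $\tau_m$ is strictly increasing. By Theorem~\ref{thm:BZ}(1), we may assume that $\tau_m=1/\lambda_m$. Then $(F_m,\tau_m\Theta_m+\tau_mN_m)$ is lc and numerically trivial, with coefficients in the DCC set $\bigcup_m\tau_m\Lambda'$. Choose a nonzero coefficient $a_m$ of $\Theta_m+N_m$. By Theorem~\ref{thm:BZ}(2), the product $\tau_ma_m$ is constant along a subsequence. This contradicts the DCC for $\Lambda'$.

An ACC set is bounded above and misses some interval $[1-\delta,1)$. The first property gives (2). In case (1), the second one gives $1\leq\tau\leq1/\lambda$.
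\end{proof}

\section{Global well-quasi-ordering}

In this section, we construct the well-quasi-order on the parameter space. We keep Notation~\ref{not:main}. The goal is the following theorem.

\begin{theorem}\label{thm:main}
There is a well-quasi-order $\preceq$ on $\Omega$, depending only on $c$, $s$, and $\Lambda$, with the following property. Let $t\preceq w$, and let $\cX$ be a linear pair over $Z$ such that $\cX(w)$ is lc and $\rcoreg_Z\cX(w)\leq c$. Then:
\begin{enumerate}
\item[(L)] $a_E(\cX;t)\leq0$ for every lc place $E$ of $\cX(w)$; and
\item[(G)] if $K_\cX(w)\equiv_Z0$, then $K_\cX(t)$ is pseudo-effective over $Z$.
\end{enumerate}
\end{theorem}

\subsection{Radial convex sets}
We start with convex geometry. Let $\eta\colon\Omega\to\rr_{>0}$ be a function. No continuity is assumed.

\begin{definition}
A convex set $\Psi\subseteq\Omega$ is {\em $\eta$-radial} if, for all $v\in\Omega$, $p\in\Psi$, and $\tau\geq1$ with $\tau\|p-v\|\leq\eta(v)$, we have $v+\tau(p-v)\in\Psi$.
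\end{definition}

An intersection of $\eta$-radial convex sets is again one.

\begin{lemma}\label{lem:convex}
Let $\Psi_m$ be $\eta$-radial convex sets, and let $w_m\in\Psi_m$ be a bounded sequence. After passing to a subsequence, $w_m\in\Psi_{m'}$ for all $m<m'$.
\end{lemma}

\begin{proof}
It suffices to find, after passing to a subsequence, a convex set $O$ such that:
\begin{enumerate}
\item[(a)] $O$ is open in its affine hull and contains every $w_m$; and
\item[(b)] each point of $O$ lies in $\Psi_m$ for all large $m$.
\end{enumerate}
Both properties persist if we intersect $O$ with an affine subspace containing the $w_m$. Moreover, a compact subset of $O$ lies in the convex hull of finitely many points of $O$. So by (b) it lies in $\Psi_m$ for all large $m$.

We use induction on the dimension of the affine hull $A$ of the sequence. We may assume that $w_m$ converges to a point $v\in A\cap\Omega$. If $w_m=v$ for infinitely many $m$, we take $O=\{v\}$. This covers the case $\dim A=0$. Otherwise, we may assume that $0<\|w_m-v\|<\eta(v)$ for all $m$. By radiality,
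\[
w'_m:=v+\eta(v)\frac{w_m-v}{\|w_m-v\|}\in\Psi_m.
\]
These points lie on the boundary of a cube centered at $v$. After passing to a subsequence, they lie in one hyperplane $H$ with $v\notin H$. Since $\dim(A\cap H)<\dim A$, induction gives a set $O'\subseteq H$ satisfying (a) and (b) for a subsequence of the $w'_m$. Put
\[
O:=\{v+\sigma(o-v)\mid o\in O',\ 0<\sigma<1\}.
\]
This convex set satisfies (a).

To prove (b), let $x=v+\sigma(o-v)\in O$. Since $w_m\to v$, for large $m$ the ray from $w_m$ through $x$ meets $H$ at a point $o_m$ beyond $x$, and $o_m\to o$. The point $o_m$ lies in the intersection of $H$ with the affine hull of $O$, which is the affine hull of $O'$. Hence, for large $m$, it lies in a fixed compact neighborhood of $o$ in $O'$, and so in $\Psi_m$. Therefore $x\in[w_m,o_m]\subseteq\Psi_m$.
\end{proof}

\subsection{Pseudo-effective regions}
We now define the relation $\preceq$, using only varieties of dimension at most $c$.

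\begin{definition}\label{def:order}
A {\em test pair} is a linear pair $\cY$ over a point such that $Y$ is smooth, $\dim Y\leq c$, the divisor $\sum B_j$ has simple normal crossings, and the $M_k$ descend on $Y$. We put
\[
\overline K_\cY(t):=K_Y+\sum_j\min\{g_j(t),1\}B_j+M(t)_Y
\]
and
\[
\Psi(\cY):=\{t\in\Omega\mid\overline K_\cY(t)\text{ is pseudo-effective}\}.
\]
For $w\in\Omega$, let $\hull{w}$ be the intersection of all the sets $\Psi(\cY)$ that contain $w$. We write $t\preceq w$ if $t\in\hull{w}$.
\end{definition}

The functions $\min\{g_j,1\}$ are concave and non-decreasing. Hence $\Psi(\cY)$ and $\hull{w}$ are convex and stable under increasing the coordinates. The relation $\preceq$ is reflexive and transitive.

\begin{lemma}\label{lem:low-dim}
Let $t\preceq w$.
\begin{enumerate}
\item If $g\in\cD$ and $g(w)=1$, then $g(t)\geq1$.
\item Let $\cF$ be a linear pair over a point, of dimension at most $c$. If $\cF(w)$ is lc and $K_\cF(w)\equiv0$, then $K_\cF(t)$ is pseudo-effective.
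\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the test pair $(\pp^1,\{0\}+g\{\infty\})$ has $\Psi=\{g\geq1\}$.

For (2), let $\pi\colon Y\to F$ be a log resolution. Define a test pair $\cY$ by taking the strict transform of the boundary plus the reduced exceptional divisor, with the same moduli part. As $\cF(w)$ is lc, $\overline K_\cY(w)-\pi^*K_\cF(w)$ is effective. So $w\in\Psi(\cY)$, and hence $t\in\Psi(\cY)$. We conclude because $K_\cF(t)\geq\pi_*\overline K_\cY(t)$.
\end{proof}

\begin{proposition}\label{prop:radial}
There are a function $\eta\colon\Omega\to\rr_{>0}$ and a number $L>0$ such that the following hold for every test pair $\cY$.
\begin{enumerate}
\item The set $\Psi(\cY)$ is $\eta$-radial.
\item A point $p\in\Omega$ lies in $\Psi(\cY)$ if and only if $\bar p:=(\min\{p_i,L\})_i$ does.
\end{enumerate}
\end{proposition}

\begin{proof}
Both parts use the same construction. Suppose that $p\in\Psi(\cY)$ and $q\in\Omega\setminus\Psi(\cY)$. Let $\cY^q$ be obtained from $\cY$ by replacing each $g_j$ such that $g_j(q)\geq1$ with the constant $1$. Then $\cY^q(q)$ is dlt. We have $K_{\cY^q}(t)\geq\overline K_\cY(t)$ for all $t$, with equality at $q$. By Lemma~\ref{lem:mfs}, we get a linear pair $\cF=(F,B_F(t)+M_F(t))$ on a klt Fano variety of dimension at most $c$, such that $\cF(q)$ is lc and
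\begin{equation}\label{eq:lambda}
K_\cF(t)\equiv(1-\lambda(t))K_F,\qquad\lambda(q)<1\leq\lambda(p).
\end{equation}
Each coefficient of $B_F(t)$ is either the constant $1$ or has the form
\begin{equation}\label{eq:coeff}
\frac{r-1+f}{r}\quad\text{with }f\in\cA\text{ and }f(q)<1.
\end{equation}

We prove (1). Fix $v\in\Omega$. Let $\delta$ be given by Lemma~\ref{lem:gap} for $\Lambda_v$. By the DCC, we may shrink $\delta$ so that $\Lambda_v$ does not meet $(1,(1-\delta)^{-1}]$. Let $\eta(v)$ be $\delta$ times the smallest nonzero coordinate of $v$, and put $\eta(0)=1$.

Let $p\in\Psi(\cY)$ and $q=v+\tau(p-v)$, with $\tau\geq1$ and $\|q-v\|\leq\eta(v)$. Then $q\geq(1-\delta)v$: this follows from the choice of $\eta(v)$ if $v_i>0$, and $q_i=\tau p_i\geq0$ if $v_i=0$. In particular, $q\in\Omega$, and $h(q)\geq(1-\delta)h(v)$ for every affine function $h$ with nonnegative coefficients.

Suppose that $q\notin\Psi(\cY)$, and take $\cF$ as above. In~\eqref{eq:coeff} we have $f(v)<(1-\delta)^{-1}$, so $f(v)\leq1$. Hence $\cF(v)$ has coefficients in $\Lambda_v$. Comparing with $\cF(q)$, we see that
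\[
\big(F,(1-\delta)B_F(v)+(1-\delta)M_F(v)\big)
\]
is lc and that $(1-\delta)\lambda(v)\leq\lambda(q)<1$. By Lemma~\ref{lem:gap}(1), we get $\lambda(v)\leq1$. Therefore
\[
\lambda(p)=(1-\tau^{-1})\lambda(v)+\tau^{-1}\lambda(q)<1,
\]
which contradicts~\eqref{eq:lambda}.

We prove (2). Let $L$ be given by Lemma~\ref{lem:gap} for $\Lambda$, and enlarge it so that $La\geq1$ for every nonzero $a\in\Lambda$. Since $\bar p\leq p$, one implication is clear. Suppose that $p\in\Psi(\cY)$ and $q:=\bar p\notin\Psi(\cY)$, and take $\cF$ as above. By~\eqref{eq:lambda}, there is an index $i$ with $q_i=L$ such that the coefficient $\lambda_i$ of $t_i$ in $\lambda$ is positive. By~\eqref{eq:coeff}, the boundary $B_F(t)$ does not depend on $t_i$. Hence $N:=\partial M_F/\partial t_i$ has trace numerically equivalent to $-\lambda_iK_F$. Its coefficients lie in $\Lambda$. Comparing with $\cF(q)$, we see that $(F,LN)$ is lc and $L\lambda_i<1$. This contradicts Lemma~\ref{lem:gap}(2).
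\end{proof}

\begin{proposition}\label{prop:wqo}
The sets $\hull{w}$ are $\eta$-radial, and $\preceq$ is a well-quasi-order on $\Omega$.
\end{proposition}

\begin{proof}
The first claim follows from Proposition~\ref{prop:radial}(1). By part (2), $w\preceq w'$ if and only if $\bar w\preceq\bar w'$. So it suffices to consider bounded sequences $w_m$. We apply Lemma~\ref{lem:convex} with $\Psi_m=\hull{w_m}$.
\end{proof}

\subsection{From dimension to coregularity}
It remains to extend Lemma~\ref{lem:low-dim} to all dimensions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the relation of Definition~\ref{def:order}, which is a well-quasi-order by Proposition~\ref{prop:wqo}.

In the coefficients of $\cX$, we may set to zero the variables $t_i$ with $w_i=0$. This does not change $\cX(w)$, it can only increase $a_E(\cX;t)$, and it subtracts from $K_\cX(t)$ a divisor that is pseudo-effective over $Z$. Thus we may assume that $\cX$ is adapted to $w$. We prove (L) and (G) by induction on $n=\dim X$. Both are trivial for $n=0$.

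\medskip
\noindent\textit{Step 1:} We prove (L) in dimension $n$.

Let $\pi\colon Y\to X$ be a $w$-dlt modification on which $E$ is a divisor. By~\eqref{eq:modification},
\[
K_\cY(t)\equiv_XA:=\sum_ia_{S_i}(\cX;t)S_i.
\]
We have to show that $A\leq0$. Write $A=A^+-A^-$, where $A^+$ and $A^-$ are effective without common components. If $S_i$ is not exceptional, then $a_{S_i}(\cX;\cdot)=1-g$ for some $g\in\cD$ with $g(w)=1$. So $A^+$ is exceptional by Lemma~\ref{lem:low-dim}(1).

Suppose that $A^+\neq0$. By (F4), some component $S$ of $A^+$ is covered by $\pi$-contracted curves $C$ with $A^+\cdot C<0$. A general such curve is not contained in $A^-$, so $A\cdot C<0$. Hence $K_\cY(t)|_S$ is not pseudo-effective over $X$. On the other hand, let $\cS$ be the linear pair of Lemma~\ref{lem:dlt}(2). It has dimension $n-1$, it is lc at $w$, and it satisfies $K_\cS(w)\equiv_X0$ and $\rcoreg_X\cS(w)\leq c$. This contradicts (G) for $\cS$ over $X$.

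\medskip
\noindent\textit{Step 2:} We reduce (G) in dimension $n$ to a $w$-dlt Mori fiber space.

Let $\cY$ be a $w$-dlt modification of $\cX$. By Step 1 and~\eqref{eq:modification}, we have $K_\cY(t)\leq\pi^*K_\cX(t)$. So it suffices to show that $K_\cY(t)$ is pseudo-effective over $Z$. Suppose that it is not.

The set $\hull{w}$ is convex and $K_\cY(w)\equiv_Z0$. Thus we may replace $t$ with a point of the segment $(w,t]$ close to $w$. By Lemma~\ref{lem:dlt}(1), we may assume that $\cY(t)$ is dlt with the same lc places as $\cY(w)$. We may also assume that all the coefficient functions are positive at $t$.

Run a $K_\cY(t)$-MMP over $Z$, ending with a Mori fiber space $Y'\to T$. Let $\cY'$ and $\cF$ be as in Lemma~\ref{lem:mfs}. Since $K_\cY(w)\equiv_Z0$, the generalized pairs $\cY(w)$ and $\cY'(w)$ are crepant birational. So $\cY'(w)$ is lc, numerically trivial over $Z$, and has rc-coregularity at most $c$ over $Z$.

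We claim that $\cY'(t)$ and $\cY'(w)$ have the same lc places. An lc place of $\cY'(t)$ is one of $\cY(t)$, since the MMP does not decrease log discrepancies. Hence it is an lc place of $\cY(w)$ and of $\cY'(w)$. Conversely, let $E$ be an lc place of $\cY'(w)$. Step 1 gives $a_E(\cY';t)\leq0$, and equality holds because $\cY'(t)$ is lc. This proves the claim.

Now $\cY'(t)$ is dlt and its coefficients are all positive. By the claim, $\cY'(w)$ is dlt as well. Thus $\cY'$ is $w$-dlt.

\medskip
\noindent\textit{Step 3:} We show that $\dim F\leq c$ and conclude.

Suppose first that $\cY'(w)$ is klt. Then its only stratum is birational to $Y'$. The klt Fano variety $F$ is rationally connected~\cite{Zha06}, so
\[
\dim F\leq\rc(Y'/Z)\leq c.
\]

Otherwise, the boundary of the dlt generalized pair $\cY'(w)$ has a component $S$ of coefficient one. By Lemma~\ref{lem:dlt}(2) and (G) in dimension $n-1$, applied over $T$, the divisor $K_{\cY'}(t)|_S$ is pseudo-effective over $T$. It is also anti-ample over $T$. Hence $S$ is generically finite over its image in $T$. So $\dim T=n-1$ and $\dim F=1\leq c$.

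In both cases $\cF(w)$ is lc, $K_\cF(w)\equiv0$, and $\dim F\leq c$. By Lemma~\ref{lem:low-dim}(2), the divisor $K_\cF(t)$ is pseudo-effective. This is impossible, because it is anti-ample.
\end{proof}

\section{Proof of the theorems}

In this section, we deduce the results of the introduction from Theorem~\ref{thm:main}. Subsection~\ref{ss:polytopes} treats sequences of polytopes, Subsection~\ref{ss:limits} treats their limits, and Subsection~\ref{ss:proofs} returns to usual pairs.

\subsection{Polytopes with bounded coregularity}\label{ss:polytopes}
Let $\cP_{c,s}(\Lambda)$ be the set of polyhedra $P(\cX)$, where $\cX$ is a linear pair over $X$ such that $\cX(0)$ is lc and $\rcoreg_X\cX(w)\leq c$ for every nonzero vertex $w$ of $P(\cX)$.

The intersection of $P(\cX)$ with a coordinate subspace $\rr^{s'}$ is a face of $P(\cX)$. It is the polyhedron of the linear pair obtained by setting the other variables to zero. Hence it belongs to $\cP_{c,s'}(\Lambda)$.

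\begin{theorem}\label{thm:polytopes}
Every infinite sequence in $\cP_{c,s}(\Lambda)$ has a non-increasing infinite subsequence.
\end{theorem}

\begin{proof}
Let $P_m=P(\cX_m)$. Each $P_m$ is convex and stable under decreasing the coordinates in $\Omega$, so it spans a coordinate subspace. After passing to a subsequence, this subspace is independent of $m$. If it is zero, we are done. Otherwise we restrict to it, and so assume that each $P_m$ contains a neighborhood of $0$ in $\Omega$.

Call a facet of $P_m$ {\em outer} if it does not contain $0$. An outer facet is defined by an equation $a_E(\cX_m;t)=0$ with $a_E(\cX_m;0)>0$. The corresponding inequalities cut out $P_m$ in $\Omega$. For an outer facet $H$, let $V(H)$ be its set of vertices. These are nonzero vertices of $P_m$. Put
\[
\mathcal V_m:=\{V(H)\mid H\text{ is an outer facet of }P_m\}.
\]
This is a finite set of finite subsets of the well-quasi-ordered set $(\Omega,\preceq)$. Applying Higman's lemma twice, we may assume that $\mathcal V_m\preceq\mathcal V_{m'}$ for all $m<m'$.

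We claim that $P_{m'}\subseteq P_m$ for $m<m'$. Suppose that $x\in P_{m'}\setminus P_m$. Then $\sigma x$ lies on an outer facet $H$ of $P_m$ for some $\sigma\in(0,1)$. Choose an outer facet $H'$ of $P_{m'}$ with $V(H)\preceq V(H')$, and let $\ell:=a_E(\cX_{m'};\cdot)$ define $H'$.

For each $w\in V(H)$, there is $w'\in V(H')$ with $w\preceq w'$. The divisor $E$ is an lc place of $\cX_{m'}(w')$, so $\ell(w)\leq0$ by Theorem~\ref{thm:main}(L). Every point of $H$ is the sum of a convex combination of its vertices and a vector in $\Omega$. As $\ell$ is affine and non-increasing, we get $\ell\leq0$ on $H$. However,
\[
\ell(\sigma x)=(1-\sigma)\ell(0)+\sigma\ell(x)>0.
\]
This contradiction proves the claim.
\end{proof}

\subsection{Limits of polytopes}\label{ss:limits}
Here we use that radiality passes to limits.

\begin{theorem}\label{thm:limits}
Let $P_m\in\cP_{c,s}(\Lambda)$ be bounded polyhedra that converge to a compact set $Q$ in the Hausdorff metric. Then $Q$ is a polytope, and $Q=\bigcap_{m\geq m_0}P_m$ for some $m_0$.
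\end{theorem}

\begin{proof}
By Theorem~\ref{thm:polytopes}, every subsequence has a non-increasing subsequence, whose intersection must be $Q$. Hence $Q\subseteq P_m$ for all but finitely many $m$. This gives the second assertion.

For the first one, we may assume that the $P_m=P(\cX_m)$ are non-increasing. By Straszewicz's theorem, the compact convex set $Q$ is the closed convex hull of its exposed points. Suppose that there are infinitely many distinct exposed points $x_1,x_2,\dots$. Choose a linear form $e_k$ whose maximum on $Q$ is attained only at $x_k$. After passing to a subsequence of the $x_k$ and restricting to a coordinate subspace, we may assume that all coordinates of all the $x_k$ are positive.

Fix $k$, and let $w_{k,m}$ be a vertex of $P_m$ at which $e_k$ attains its maximum on $P_m$. Then $w_{k,m}\to x_k$ as $m\to\infty$. For large $m$, the coordinates of $w_{k,m}$ are positive. By Farkas' lemma, the affine function $e_k(w_{k,m})-e_k$ is then a nonnegative combination of functions $a_E(\cX_m;\cdot)$ that vanish at $w_{k,m}$. Theorem~\ref{thm:main}(L) gives
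\begin{equation}\label{eq:half-space}
e_k(t)\geq e_k(w_{k,m})\geq e_k(x_k)\quad\text{for all }t\in\hull{w_{k,m}}.
\end{equation}

Let $\Psi_k$ be the set of limits of convergent sequences $(p_m)$ with $p_m\in\hull{w_{k,m}}$ for all large $m$. It is convex and contains $x_k$. By~\eqref{eq:half-space}, we have $e_k\geq e_k(x_k)$ on $\Psi_k$.

The set $\Psi_k$ is $(\eta/2)$-radial. Indeed, let $p=\lim p_m\in\Psi_k$, and let $\tau\geq1$ satisfy $\tau\|p-v\|\leq\eta(v)/2$. For large $m$, we have $\tau\|p_m-v\|\leq\eta(v)$. So $v+\tau(p_m-v)\in\hull{w_{k,m}}$ by Proposition~\ref{prop:wqo}, and we pass to the limit.

By Lemma~\ref{lem:convex}, there are $k<k'$ with $x_k\in\Psi_{k'}$. Then $e_{k'}(x_k)\geq e_{k'}(x_{k'})$, which contradicts the choice of $e_{k'}$.
\end{proof}

\subsection{Proof of the theorems}\label{ss:proofs}
In each proof, we choose $\Lambda$ so that it contains the given coefficient sets.

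\begin{proof}[Proof of Theorem~\ref{introthm:wqo}]
By Remark~\ref{rem:linear}, we have $\cP_{c,s}(I,J)\subseteq\cP_{c,s}(\Lambda)$, so Theorem~\ref{thm:polytopes} applies. It excludes strictly increasing sequences, infinite antichains, and sequences with strictly increasing volumes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{introthm:global}]
Pass to a subsequence with $w_m\preceq w_{m'}$ for all $m<m'$, and apply Theorem~\ref{thm:main}(G) to the linear pair $(X_{m'},B_{m'}+\sum t_i\Gamma_{m',i})$.

If the last assertion fails, there are such pairs $(X_m,\Delta_m)$ and prime divisors $D_m$ whose coefficients $b_m$ in $\Delta_m$ are strictly increasing. After adding $1$ to $I$ and taking dlt modifications, we may assume that $X_m$ is $\qq$-factorial. Apply the first assertion with $s=1$, $\Gamma_{m,1}=D_m$, and $w_m=b_m$. We find that $(b_m-b_{m'})D_{m'}$ is pseudo-effective for some $m<m'$, which is absurd.
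\end{proof}

\begin{proof}[Proof of Theorem~\ref{introthm:limits}]
This is a special case of Theorem~\ref{thm:limits}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{introthm:pseff}]
Take $s=1$. If the ACC fails, Proposition~\ref{prop:wqo} gives two of these numbers $t_0<w$ with $t_0\preceq w$. By convexity, $[t_0,w]\subseteq\hull{w}$. Let $\cX=(X,B+t\Gamma)$ realize $w$, let $n=\dim X$, and let $\pi\colon Y\to X$ be a $w$-dlt modification. Moving $t_0$ towards $w$, we may assume that $\cY(t)$ is dlt for $t\in[t_0,w]$. By Theorem~\ref{thm:main}(L) and~\eqref{eq:modification}, we have $K_\cY(t)\leq\pi^*K_\cX(t)$ on this interval. So $K_\cY(t)$ is not pseudo-effective for $t\in[t_0,w)$.

As $K_\cY(w)$ is nef, we can write $K_\cY(w)=\sum r_iN_i$ with $r_i>0$ and $N_i$ nef Cartier~\cite[Proposition 3.2]{Bir11}. Choose $\epsilon\in(0,1)$ with $(1-\epsilon)r_i>2n\epsilon$ for all $i$, and put $t=(1-\epsilon)w+\epsilon t_0$. A $K_\cY(t)$-negative extremal ray is $K_\cY(t_0)$-negative. By the cone theorem, it is spanned by a curve $C$ with $K_\cY(t_0)\cdot C\geq-2n$. This forces $N_i\cdot C=0$ for all $i$. By the contraction theorem, the $N_i$ remain nef and Cartier after the corresponding step of the MMP~\cite[Theorem 3.7]{KM98}. The pair at $t_0$ remains dlt, so the argument repeats.

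Thus a $K_\cY(t)$-MMP ends with a Mori fiber space $Y'\to T$ such that $\cY'(w)$ is crepant birational to $\cY(w)$ and $K_{\cY'}(w)\equiv_T0$. By Theorem~\ref{thm:main}(G), the divisor $K_{\cY'}(t)$ is pseudo-effective over $T$. But it is anti-ample over $T$, a contradiction.
\end{proof}

\section{Examples and Questions}

In this section, we compare the hypotheses and conclusions of our theorems with those of earlier results, and we state a question that remains open. The first two examples concern pairs that Theorem~\ref{introthm:wqo} covers although their coregularity is unbounded.

\begin{example}\label{ex:rc}
Let $V\subset\pp^{n-1}$ be a smooth hypersurface of degree $n\geq3$, with affine cone $C(V)\subset\mathbb A^n$. On $X=\mathbb A^n\times\mathbb A^2_{y,z}$, take $B=C(V)\times\mathbb A^2$ and $\Gamma=\{y^2+z^3=0\}$. The log canonical threshold is $5/6$. On the product of the usual log resolutions, the only minimal stratum is $V\times\pp^1$, and it maps to the origin. Since $V$ is not uniruled,
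\[
\coreg\big(X,B+\tfrac56\Gamma\big)=n-1\quad\text{and}\quad\rcoreg_X\big(X,B+\tfrac56\Gamma\big)=1.
\]
\end{example}

\begin{example}\label{ex:facets}
Take $2n$ general hyperplanes through the origin of $\mathbb A^n$, with $n\geq2$. Let $\Gamma_1$ be the sum of $n$ of them and $\Gamma_2$ the sum of the others. Blowing up the origin gives a log resolution, and the polytope is the triangle $t_1+t_2\leq1$. The coregularity is zero at $(1,0)$ and at $(0,1)$. At an interior point of the edge joining them, the only lc place is the exceptional divisor $\pp^{n-1}$. There, both the coregularity and the rc-coregularity equal $n-1$.
\end{example}

The next example shows that the bound is needed at every nonzero vertex.

\begin{example}\label{ex:vertex}
On $\mathbb A^n$, let $\Gamma_1=\{x_1\cdots x_n=0\}$, and let $\Gamma_2$ be the cone over a general hypersurface of degree $n+1$. The blow-up of the origin is a log resolution, and its exceptional divisor has log discrepancy $n-nt_1-(n+1)t_2$. So the polytope is the triangle with vertices
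\[
(0,0),\qquad(1,0),\qquad\Big(0,\frac{n}{n+1}\Big).
\]
The coregularity at $(1,0)$ is zero, so the hypothesis of Theorem~\ref{introthm:wqo} fails at only one vertex. These triangles are strictly increasing in $n$.
\end{example}

The following polygons separate the conclusion of Theorem~\ref{introthm:wqo} from the earlier chain conditions.

\begin{example}\label{ex:antichain}
Let $Q$ be the triangle with vertices $(0,0)$, $(1,0)$, $(0,1)$. For $m\geq2$, let $P_m$ be the convex hull of $Q$ and $x_m=(1/m,1-1/m^2)$. Let $m<m'$. The point $x_{m'}$ violates the inequality $t_1/m+t_2\leq1$, which holds on $P_m$. The maximum of $t_1+t_2$ is larger on $P_m$ than on $P_{m'}$. So the $P_m$ are pairwise incomparable.

This family satisfies the ACC, and it converges to the rational polytope $Q=\bigcap_mP_m$. Nevertheless, by Theorem~\ref{introthm:wqo}, only finitely many $P_m$ belong to any given $\cP_{c,2}(I,J)$.
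\end{example}

Our last example answers~\cite[Question 5.6]{FMP22} in the negative. It shows that nefness cannot be replaced with pseudo-effectivity in Theorem~\ref{introthm:pseff}.

\begin{example}\label{ex:pseff}
Let $n\geq2$, and let $x\in\pp^n$ be a torus fixed point. Blow up $x$, and then $n-1$ further torus fixed points, each lying on all the exceptional divisors created so far. We get a smooth toric variety $\pi\colon X\to\pp^n$ whose $n$ exceptional divisors meet at a point. Let $B$ be their sum. Let $\Gamma$ be the pull-back of a smooth hypersurface $H$ of degree $n+2$ that avoids $x$.

The divisor $K_X+B+t\Gamma-\pi^*(K_{\pp^n}+tH)$ is effective and exceptional. Hence the pseudo-effective threshold of $\Gamma$ with respect to $(X,B)$ is $p_n=(n+1)/(n+2)$. The pair $(X,B+p_n\Gamma)$ is log smooth and its only minimal stratum is a point, so it has coregularity zero. The sequence $p_n$ is strictly increasing.
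\end{example}

For ideals on smooth germs, Libgober and Musta\c{t}\u{a} also show that a limit of log canonical threshold polytopes is again one, for possibly fewer ideals~\cite{LM11}. Our proof of Theorem~\ref{introthm:limits} does not construct a pair that realizes the limit.

\begin{question}
Let $I=J=\zz_{\geq0}$. Does every nonzero Hausdorff limit of members of $\cP_{c,s}(I,J)$, regarded in the coordinate subspace $\rr^{s'}$ that it spans, belong to $\cP_{c,s'}(I,J)$?
\end{question}

\begin{thebibliography}{BCHM10}

\bibitem[Bir11]{Bir11}
C.~Birkar, \emph{On existence of log minimal models II}, J. Reine Angew. Math. \textbf{658} (2011), 99--113.

\bibitem[Bir19]{Bir19}
C.~Birkar, \emph{Anti-pluricanonical systems on Fano varieties}, Ann. of Math. (2) \textbf{190} (2019), 345--463.

\bibitem[BCHM10]{BCHM10}
C.~Birkar, P.~Cascini, C.~D. Hacon, and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

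\bibitem[BZ16]{BZ16}
C.~Birkar and D.-Q. Zhang, \emph{Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{123} (2016), 283--331.

\bibitem[dFEM10]{dFEM10}
T.~de~Fernex, L.~Ein, and M.~Musta\c{t}\u{a}, \emph{Shokurov's ACC conjecture for log canonical thresholds on smooth varieties}, Duke Math. J. \textbf{152} (2010), 93--114.

\bibitem[DC16]{DC16}
G.~Di~Cerbo, \emph{On Fujita's log spectrum conjecture}, Math. Ann. \textbf{366} (2016), 447--457.

\bibitem[FFMP22]{FFMP22}
F.~Figueroa, S.~Filipazzi, J.~Moraga, and J.~Peng, \emph{Complements and coregularity of Fano varieties}, arXiv:2211.09187.

\bibitem[FMP22]{FMP22}
F.~Figueroa, J.~Moraga, and J.~Peng, \emph{Log canonical thresholds and coregularity}, arXiv:2204.05408.

\bibitem[HMX14]{HMX14}
C.~D. Hacon, J.~McKernan, and C.~Xu, \emph{ACC for log canonical thresholds}, Ann. of Math. (2) \textbf{180} (2014), 523--571.

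\bibitem[HL20]{HL20}
J.~Han and Z.~Li, \emph{On Fujita's conjecture for pseudo-effective thresholds}, Math. Res. Lett. \textbf{27} (2020), 377--396.

\bibitem[HLQ21]{HLQ21}
J.~Han, Z.~Li, and L.~Qi, \emph{ACC for log canonical threshold polytopes}, Amer. J. Math. \textbf{143} (2021), 681--714.

\bibitem[Hig52]{Hig52}
G.~Higman, \emph{Ordering by divisibility in abstract algebras}, Proc. London Math. Soc. (3) \textbf{2} (1952), 326--336.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics, vol. 134, Cambridge University Press, 1998.

\bibitem[Law91]{Law91}
J.~Lawrence, \emph{Finite unions of closed subgroups of the $n$-dimensional torus}, in: Applied geometry and discrete mathematics, DIMACS Ser. Discrete Math. Theoret. Comput. Sci., vol. 4, Amer. Math. Soc., 1991, 433--441.

\bibitem[LM11]{LM11}
A.~Libgober and M.~Musta\c{t}\u{a}, \emph{Sequences of LCT-polytopes}, Math. Res. Lett. \textbf{18} (2011), 733--746.

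\bibitem[Nak16]{Nak16}
Y.~Nakamura, \emph{On minimal log discrepancies on varieties with fixed Gorenstein index}, Michigan Math. J. \textbf{65} (2016), 165--187.

\bibitem[Sho92]{Sho92}
V.~V. Shokurov, \emph{Three-dimensional log perestroikas}, Izv. Ross. Akad. Nauk Ser. Mat. \textbf{56} (1992), 105--203.

\bibitem[Zha06]{Zha06}
Q.~Zhang, \emph{Rational connectedness of log $\qq$-Fano varieties}, J. Reine Angew. Math. \textbf{590} (2006), 131--142.

\end{thebibliography}

\end{document}
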